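\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a limiting distribution theorem]{A short proof of the limiting distribution theorem of Akbary, Ng, and Shahabi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a real function $\phi(y)$ is given by an explicit formula with main term
$c+\Re\sum_{\lambda_n\le X}r_ne^{i\lambda_ny}$ and a remainder that is small in mean square.
Akbary, Ng, and Shahabi found two conditions on the exponents $\lambda_n$ and the coefficients $r_n$,
each of which implies that $\phi$ is $B^2$-almost periodic and has a limiting distribution.
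We give one short proof that covers both conditions. Almost periodicity follows from the trivial
bound for $\int e^{ity}dy$ and the inequality $2xy\le x^2+y^2$. The distribution is obtained from the
exponential series and L\'evy's continuity theorem. The argument also gives Ng's recent
improvement, the vector-valued theorem, and the formula for the Fourier transform of the distribution.
\end{abstract}

\maketitle

\section{Introduction}

Many error terms of prime number theory are expected to obey a statistical law when they are
viewed on a logarithmic scale. In 1935, Wintner \cite{Win} derived such a law for
$e^{-y/2}(\psi(e^y)-e^y)$ from the Riemann hypothesis. Conditional results of the same kind were
obtained in 1994 by Rubinstein and Sarnak \cite{RS} for primes in arithmetic progressions, and in 2004
by Ng \cite{N1} for the sum of the M\"obius function. Each proof starts from an explicit formula,
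that is, a sum over zeros of $L$-functions. In 2014, Akbary, Ng, and Shahabi \cite{ANS} published a
general theorem on explicit formulae from which all of these results follow. The purpose of this
article is to simplify its proof.

Two definitions are needed. For a measurable scalar or vector function $f$ on $[0,\infty)$, put
\[
\langle f\rangle_Y=\frac1Y\int_0^Yf(y)\,dy,\qquad
\|f\|_Y=\langle|f|^2\rangle_Y^{1/2},\qquad
\|f\|=\limsup_{Y\to\infty}\|f\|_Y.
\]
The limit of $\langle f\rangle_Y$ as $Y\to\infty$, when it exists, is the \emph{mean} of $f$. A
\emph{trigonometric polynomial} is a finite linear combination of functions $e^{i\lambda y}$ with
$\lambda\in\mathbb{R}$.

\begin{definition}
Let $\phi:[0,\infty)\to\mathbb{R}^\ell$ be measurable.\\
(i) A probability measure $\mu$ on $\mathbb{R}^\ell$ is the \emph{limiting distribution} of $\phi$ if
$f\circ\phi$ has mean $\int f\,d\mu$ whenever $f:\mathbb{R}^\ell\to\mathbb{R}$ is bounded and continuous.\\
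(ii) The function $\phi$ is \emph{$B^2$-almost periodic} if $\inf_P\|\phi-P\|=0$, where $P$ runs over the
$\mathbb{R}^\ell$-valued trigonometric polynomials.
\end{definition}

The setting of \cite{ANS} is as follows. Fix $c\in\mathbb{R}$, $y_0\ge0$, $X_0>0$, complex numbers
$r_n$, and exponents $0<\lambda_1\le\lambda_2\le\cdots$ tending to infinity. We consider measurable functions
$\phi:[0,\infty)\to\mathbb{R}$, always assumed to lie in $L^2[0,y_0]$, such that
\begin{equation}\label{explicit}
\phi(y)=c+\Re\Big(\sum_{\lambda_n\le X}r_ne^{i\lambda_ny}\Big)+\mathcal{E}(y,X)
\qquad(y\ge y_0,\ X\ge X_0)
\end{equation}
and
\begin{equation}\label{remainder}
\lim_{Y\to\infty}\frac1Y\int_{y_0}^Y|\mathcal{E}(y,e^Y)|^2dy=0.
\end{equation}
The theorem to be proved is \cite[Theorem 1.2]{ANS}.

\begin{theorem}[Akbary, Ng, and Shahabi]\label{main}
Suppose that \eqref{explicit} and \eqref{remainder} hold, and that one of the following is true for
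some $\alpha,\beta>0$ and $\gamma\ge0$.\\
(a) We have $\beta>1/2$ and, for large $T$,
\begin{equation}\label{short}
\sum_{T<\lambda_n\le T+1}|r_n|\ll\frac{(\log T)^\gamma}{T^\beta}.
\end{equation}
(b) We have $\beta\le\min\{1,\alpha\}$, $\alpha^2+\alpha/2<\beta^2+\beta$ and, for large $S$ and $T\ge S+1$,
\begin{equation}\label{long}
\sum_{S<\lambda_n\le T}|r_n|\ll\frac{(T-S)^\alpha(\log T)^\gamma}{S^\beta}.
\end{equation}
Then $\phi$ is $B^2$-almost periodic and has a limiting distribution.
\end{theorem}

In \cite{ANS}, the bound \eqref{long} is imposed for all $T>S>0$. We assume less, because letting $S$
increase to $T=\lambda_n$ would force $r_n=0$. Our proof also shows that the two restrictions on
$\alpha$ and $\beta$ in (b) can be replaced by the single weaker inequality $\alpha<2\beta$.

The difficulty in Theorem \ref{main} is to bound the mean square of
$\sum_{N<\lambda_n\le X}r_ne^{i\lambda_ny}$ uniformly in $X$, with no information on the gaps between
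the exponents. In \cite{ANS}, case (a) rests on a lemma of Gallagher \cite{Ga}, which comes from
Plancherel's theorem. Case (b) follows Cram\'er \cite{Cr}: the square is expanded, the off-diagonal terms
are divided into six ranges, and a parameter governing the ranges is optimized. Ng
\cite[Proposition 1.16]{N2} later obtained a better bound under a second moment hypothesis. He used an
idea of Meng \cite[Lemma 5]{Me}, whose argument also divides the off-diagonal terms into a family of
ranges. The passage from almost periodicity to a distribution is made in \cite[Section 2]{ANS} through
the Kronecker--Weyl theorem on a subtorus, the portmanteau theorem, a tightness estimate, and Helly's
selection theorem.

We also expand the square, but we then bound all of its terms in the same way. Put
\begin{equation}\label{ak}
a_k=\sum_{k-1<\lambda_n\le k}|r_n|\qquad(k=1,2,\dots).
\end{equation}
Each of (a) and (b) implies that
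\begin{equation}\label{key}
\sum_{k=1}^\infty k^{2\delta}a_k^2<\infty\quad\text{for some }\delta>0.
\end{equation}
The trivial estimate for the mean square leads to the sum of $a_ja_k/(1+|j-k|)$, whose kernel just fails
to be summable. Since $1+|j-k|\le jk$, the spare power in \eqref{key} can be moved onto the kernel, and
this makes it summable. Thus the off-diagonal terms need no subdivision, and no smoothing or mean value
theorem is required. For the distribution we work directly with Fourier transforms, and no
equidistribution theorem is required. The only result quoted in the proof is L\'evy's continuity theorem.

The ingredients are classical. The sums \eqref{ak} go back to Wiener \cite{Wie}, who showed that
$\sum r_ne^{i\lambda_ny}$ converges in the Stepanov $S^2$ norm if $\sum a_k^2<\infty$; see Cuny and
Weber \cite{CW} for a maximal version. Once \eqref{key} has been noticed, one could appeal to that
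theorem, so we claim no novelty for \eqref{key} as a criterion. The point is that for $\delta>0$ the
required bound is the single line \eqref{tail} below, whose last step is the simplest case of Schur's test. The
exponent $2\beta-\alpha$ already appears in \cite{ANS}, in the bound for the terms near the diagonal.
The Fourier transform method of Section 2 is that of Jessen and Wintner \cite{JW}. A related shortcut,
which relies on Besicovitch's description of $B^2$ by translation numbers, is noted in \cite[Section 2.2]{IKM}.

The other criteria of \cite{ANS} and \cite{N2} also reduce to \eqref{key}.

\begin{cor}\label{moment}
Suppose that \eqref{explicit} and \eqref{remainder} hold, and that $(T,T+1]$ contains $O(\log T)$ of the
$\lambda_n$, counted with multiplicity, for large $T$. Suppose also that either\\
(a) $r_n\ll\lambda_n^{-\beta}$ for some $\beta>1/2$, or\\
(b) $\sum_{\lambda_n\le T}\lambda_n^2|r_n|^2\ll T^\theta$ for some $\theta<2$.\\
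Then $\phi$ is $B^2$-almost periodic and has a limiting distribution.
\end{cor}

With $\theta<3-\sqrt3$ this is \cite[Corollary 1.3]{ANS}. The range $\theta<2$ is due to Ng
\cite[Theorem 1.17]{N2}. We also recover the results on vector-valued functions
\cite[Theorems 1.4 and 1.9]{ANS}, which are the ones used in prime number races.

\begin{theorem}\label{vector}
If each of $\phi_1,\dots,\phi_\ell$ satisfies the hypotheses of Theorem \ref{main} or of Corollary
\ref{moment}, then $\phi=(\phi_1,\dots,\phi_\ell)$ has a limiting distribution $\mu$.
\end{theorem}

In this situation, let $\omega_1<\omega_2<\cdots$ be the distinct exponents that occur in the $\ell$
explicit formulae. On collecting terms, the vector of main terms with $X=N$ takes the form
\begin{equation}\label{vectorP}
P_N(y)=\vec c+\Re\Big(\sum_{\omega_m\le N}\vec r_me^{i\omega_my}\Big),
\qquad\vec c\in\mathbb{R}^\ell,\quad\vec r_m\in\mathbb{C}^\ell.
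\end{equation}

\begin{theorem}\label{fourier}
If, in Theorem \ref{vector}, the $\omega_m$ are linearly independent over $\mathbb{Q}$, then
\[
\hat\mu(\xi)=e^{-i\xi\cdot\vec c}\prod_{m=1}^\infty J_0(|\xi\cdot\vec r_m|),
\qquad\text{where }J_0(x)=\sum_{p=0}^\infty\frac{(-1)^p(x/2)^{2p}}{(p!)^2}.
\]
\end{theorem}

Section 2 passes from almost periodicity to a limiting distribution, and Section 3 completes the proof
of Theorem \ref{main}. The last two sections are supplements. Section 4 contains the proofs of Corollary
\ref{moment} and Theorem \ref{vector}, and Section 5 that of Theorem \ref{fourier}. Our normalization of
the Fourier transform is $\hat\mu(\xi)=\int e^{-i\xi\cdot x}d\mu(x)$. Implied constants may depend on the
sequences $(\lambda_n)$ and $(r_n)$ and on the parameters $\alpha,\beta,\gamma,\delta,\theta$.

\section{$B^2$-almost periodic functions and limiting distributions}

We use L\'evy's continuity theorem in its usual form \cite[Theorem 5.22]{Ka}: \emph{if the Fourier
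transforms of a sequence of probability measures on $\mathbb{R}^\ell$ converge pointwise to a function
$h$ that is continuous at $0$, then the measures converge weakly to a probability measure $\mu$ with
$\hat\mu=h$.} Since $h$ determines $\mu$, the same is true for a family indexed by a real parameter
$Y\to\infty$.

\begin{prop}\label{distribution}
A $B^2$-almost periodic function $\phi:[0,\infty)\to\mathbb{R}^\ell$ has a limiting distribution $\mu$,
and $\hat\mu(\xi)$ is the mean of $e^{-i\xi\cdot\phi}$.
\end{prop}

\begin{proof}
Let $\mu_Y$ be the law of $\phi(y)$ when $y$ is uniform on $[0,Y]$, so that
$\int f\,d\mu_Y=\langle f\circ\phi\rangle_Y$. We must show that $\mu_Y$ converges weakly. Fix
$\xi\in\mathbb{R}^\ell$, and let $P$ be an $\mathbb{R}^\ell$-valued trigonometric polynomial. From
$|e^{iu}-e^{iv}|\le|u-v|$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{compare}
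\big|\hat\mu_Y(\xi)-\langle e^{-i\xi\cdot P}\rangle_Y\big|\le|\xi|\,\|\phi-P\|_Y.
\end{equation}
As $P$ is bounded, the series $e^{-i\xi\cdot P}=\sum_{p\ge0}(-i\xi\cdot P)^p/p!$ converges uniformly in
$y$. Each term is a trigonometric polynomial and so has a mean, namely its constant term. Hence
$e^{-i\xi\cdot P}$ has a mean.

By \eqref{compare}, any two limit points of the bounded quantity $\hat\mu_Y(\xi)$ as $Y\to\infty$
therefore differ by at most $2|\xi|\,\|\phi-P\|$. This can be made arbitrarily small, so
$\hat\mu_Y(\xi)$ has a limit $h(\xi)$. Taking $P=0$ in \eqref{compare} gives
$|h(\xi)-1|\le|\xi|\,\|\phi\|$, and $\|\phi\|$ is finite by almost periodicity. Thus $h$ is continuous at
$0$, and L\'evy's theorem applies.
\end{proof}

\section{Proof of the main theorem}

For a positive integer $N$, let $P_N(y)=c+\Re\sum_{\lambda_n\le N}r_ne^{i\lambda_ny}$. This is a
real-valued trigonometric polynomial.

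\begin{prop}\label{estimate}
If \eqref{explicit}, \eqref{remainder}, and \eqref{key} hold, then $\|\phi-P_N\|\to0$ as $N\to\infty$.
In particular, $\phi$ is $B^2$-almost periodic.
\end{prop}

\begin{proof}
Let $Y\ge1$, $\lambda_m\in(j-1,j]$, $\lambda_n\in(k-1,k]$, and $t=\lambda_m-\lambda_n$. The number
$u=|\langle e^{ity}\rangle_Y|$ satisfies $u\le1$ and $|t|u=|e^{itY}-1|/Y\le2$. Hence
\[
(1+|j-k|)\,u\le(2+|t|)\,u\le4.
\]
Also, $1+|j-k|\le\max\{j,k\}\le jk$, so that
\[
2a_ja_k\le\frac{j^{2\delta}a_j^2+k^{2\delta}a_k^2}{(jk)^\delta}
\le\frac{j^{2\delta}a_j^2+k^{2\delta}a_k^2}{(1+|j-k|)^\delta}.
\]
Expanding the square and applying these two bounds in turn, we find for every $X\ge N$ that
\begin{equation}\label{tail}
\Big\|\sum_{N<\lambda_n\le X}r_ne^{i\lambda_ny}\Big\|_Y^2
\le\sum_{j,k>N}\frac{4a_ja_k}{1+|j-k|}
\le2\sum_{j,k>N}\frac{j^{2\delta}a_j^2+k^{2\delta}a_k^2}{(1+|j-k|)^{1+\delta}}
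\le C\sum_{k>N}k^{2\delta}a_k^2,
\end{equation}
where $C=4\sum_{d\in\mathbb{Z}}(1+|d|)^{-1-\delta}<\infty$. The last step uses the symmetry in $j$ and $k$.

Now fix $N$, let $Y\to\infty$, and take $X=e^Y$ in \eqref{explicit}. By the triangle inequality,
\[
\|\phi-P_N\|_Y\le\Big\|\sum_{N<\lambda_n\le e^Y}r_ne^{i\lambda_ny}\Big\|_Y+o(1),
\]
since $\mathcal{E}(y,e^Y)$ contributes $o(1)$ by \eqref{remainder}, and the interval $[0,y_0]$ contributes
$o(1)$ because $\phi-P_N\in L^2[0,y_0]$. Therefore $\|\phi-P_N\|^2\le C\sum_{k>N}k^{2\delta}a_k^2$, which
tends to $0$ by \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{distribution} and \ref{estimate}, it is enough to verify \eqref{key}. In case (a),
where $\alpha$ plays no role, set $\alpha=1$. Then $\alpha<2\beta$ in both cases, since in (b) the
inequality $\alpha\ge2\beta$ would give $\alpha^2+\alpha/2\ge4\beta^2+\beta>\beta^2+\beta$. For large
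integers $K$ we have
\[
\max_{K<k\le2K}a_k\ll K^{-\beta}(\log K)^\gamma
\qquad\text{and}\qquad
\sum_{K<k\le2K}a_k\ll K^{\alpha-\beta}(\log K)^\gamma.
\]
In case (a), the first bound is \eqref{short} and the second follows from the first. In case (b), they are
\eqref{long} with $(S,T)=(k-1,k)$ and $(S,T)=(K,2K)$. Multiplying them gives
\[
\sum_{K<k\le2K}k^{2\delta}a_k^2\ll K^{2\delta+\alpha-2\beta}(\log K)^{2\gamma}.
\]
Choose $\delta$ with $0<2\delta<2\beta-\alpha$. Summing over the powers of two $K$ yields \eqref{key}.
\end{proof}

\section{Applications of the main estimate}

\begin{proof}[Proof of Corollary \ref{moment}]
In case (a), the bound \eqref{short} holds with $\gamma=1$, and Theorem \ref{main} applies. In case (b),
the Cauchy--Schwarz inequality on each unit interval gives, for large $K$,
\[
\sum_{K<k\le2K}a_k^2\ll\log K\sum_{K<\lambda_n\le2K}|r_n|^2\ll K^{\theta-2}\log K.
\]
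Summing over powers of two, we obtain \eqref{key} whenever $0<2\delta<2-\theta$. Propositions
\ref{estimate} and \ref{distribution} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vector}]
We have shown that every component satisfies \eqref{key}. Applying Proposition \ref{estimate} to each of
them, we see that $\|\phi-P_N\|\to0$ for the polynomials \eqref{vectorP}. Now apply Proposition
\ref{distribution}.
\end{proof}

\section{The Fourier transform $\hat\mu$}

\begin{proof}[Proof of Theorem \ref{fourier}]
Since $\|\phi-P_N\|\to0$, it follows from \eqref{compare} that the mean of $e^{-i\xi\cdot P_N}$ tends to
$\hat\mu(\xi)$ as $N\to\infty$. Put $z_m=\xi\cdot\vec r_m$. Writing $\Re w=(w+\bar w)/2$, we have
\[
e^{-i\xi\cdot P_N(y)}=e^{-i\xi\cdot\vec c}\prod_{\omega_m\le N}\ \sum_{p,q\ge0}
\frac{(-iz_m/2)^p(-i\bar z_m/2)^q}{p!\,q!}\,e^{i(p-q)\omega_my}.
\]
When this finite product is multiplied out, the resulting series converges absolutely and uniformly in
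$y$, so its mean may be taken term by term. By linear independence, the terms of frequency zero are
exactly those with $p=q$ in every factor. Their sum is
$e^{-i\xi\cdot\vec c}\prod_{\omega_m\le N}J_0(|z_m|)$. Letting $N\to\infty$ gives the formula.
\end{proof}

\end{document}
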